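\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\EL}{\mathrm{EL}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Rm}{\mathcal{R}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Probing Uniqueness Of Gravity At Fourth Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
I ask which field equations for the metric are allowed by covariance and identical conservation alone when derivatives up to the fourth are admitted. In four dimensions each of them follows from a Lagrangian $f(\mathrm{Riemann})$ plus two exceptional terms, one cubic and one quartic in the curvature, which contain its covariant derivatives. This carries Lovelock's theorem to fourth order, the last order at which an action has to exist. An action is also shown to exist in two and three dimensions, and in every dimension if the equation is linear in the fourth derivatives.
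\end{abstract}

A force that acts on all matter alike has the energy momentum tensor for its source. The other side of its field equation should then be a symmetric tensor, built from the metric, whose divergence vanishes identically. Dadhich \cite{dad} argued on these grounds that the law of gravity need not be postulated. The Bianchi identity supplies the Einstein tensor along with $\Lambda$, and further self interaction, if the equation is to stay second order and quasilinear, supplies the Lovelock terms in dimension $D>4$. No action is assumed in this reasoning. How much does geometry determine when the restriction to second order is lifted?

By a \emph{conserved tensor of order $r$} I shall mean a symmetric tensor density $E^{ab}$ which is a smooth function of the metric and its derivatives up to at most the $r$th, is defined for all metrics of some fixed signature, is covariant under orientation preserving changes of coordinates, and satisfies $\nabla_bE^{ab}=0$ for every metric. It need not be polynomial. It is \emph{variational} if it is locally the Euler--Lagrange expression of some Lagrangian. For a scalar $L$ I write $\delta\int L\sqrt{|g|}=\int\EL(L)^{ab}\delta g_{ab}$.

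Lovelock \cite{lov} found all conserved tensors of order two. Whether every conserved tensor is variational is Takens' problem \cite{tak}, and Anderson and Pohjanpelto \cite{ap} proved that those of order three are. These have recently been classified by Navarro and Navarro \cite{nn3}, for $D\le4$ and, when no orientation is used, for all $D$; see also \cite{third}. For $D=2$ Deser and Pang \cite{dp} report variationality up to order six. On the other hand Navarro and Navarro \cite{nn} have constructed a conserved tensor of order $4D+3$ which has no action, and have announced one of order five for $D\ge4$. They leave open whether variationality can fail at order four for $D\ge3$. This is the order of quadratic gravity, of conformal gravity and of $f(R)$ theories.

Here is where the question will lead in four dimensions. Put $P^{abcd}=\frac14\epsilon^{abij}\epsilon^{cdkl}R_{ijkl}$ and $R_{bd}=g^{ac}R_{abcd}$, and define
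\begin{align}
L_3&=P^{cdij}g_{dj}\,P^{abkl}\nabla_c\nabla_iR_{abkl},\label{L3}\\
L_4&=P^{cdij}R_{dj}\,P^{abkl}\nabla_c\nabla_iR_{abkl}
+P^{abij}P^{cdkl}\,\nabla_cR_{ab}{}^{m}{}_{j}\,\nabla_iR_{mdkl}.\label{L4}
\end{align}
\emph{For $D=4$ and any signature, the conserved tensors of order four are exactly}
\begin{equation}\label{main}
E=\EL\big(f+c_3L_3+c_4L_4\big),
\end{equation}
\emph{where $f$ is a smooth scalar function of the undifferentiated Riemann tensor and $c_3,c_4$ are constants, uniquely determined by $E$.} I shall first show that an action exists, keeping $D\ge2$ arbitrary as long as possible, and then find it.

\medskip

Let $E$ be a conserved tensor of order four. What does conservation say about its highest derivatives? Write $g_r$ for the array of $r$th partial derivatives of the metric at a point. For a covector $p$ and a symmetric tensor $h$, let $\partial_r(p,h)$ denote differentiation with respect to $g_r$ in the direction $p^r\otimes h$. These directions span the space of arrays, even if $h$ is restricted to squares $z^2=z\otimes z$ of covectors. I abbreviate
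\[
W=\partial_2,\qquad Y=\partial_3,\qquad X=\partial_4,\qquad X_j=X(p_j,h_j)\ \text{etc.},
\]
and take $h_j=z_j^2$ whenever convenient. The total derivative $d_b$ obeys $[\partial_r(p,h),d_b]=p_b\,\partial_{r-1}(p,h)$. Conservation reads
\begin{equation}\label{div}
d_bE^{ab}+\Gamma^a_{bc}E^{bc}=0 .
\end{equation}
Applying $\partial_5(p,h)$ and $\partial_4(p,h)$ to it, we get
\begin{align}
p_b\,XE^{ab}&=0,\label{X}\\
p_b\,YE^{ab}&=-d_b(XE^{ab})-\Gamma^a_{bc}\,XE^{bc}.\label{Y}
\end{align}
The first of these is the basic identity of \cite{ap}. Call the coordinates \emph{inertial} if $g_0=\eta$ and $g_1=0$ at the point. In such coordinates, contracting (\ref{Y}) with $p_a$ and using (\ref{X}) gives
\begin{equation}\label{YY}
p_ap_b\,YE^{ab}=0 .
\end{equation}
This holds for all $g_2,g_3,g_4$, and so may be differentiated with respect to them. Our main object will be the principal symbol
\[
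\tau(p;h_0,h_1)=h_{0\,ab}\,X(p,h_1)E^{ab},
\]
which is a tensor. The \emph{degree} of such a function of the metric will mean its total degree as a polynomial in $g_3,g_4,\dots$, with coefficients smooth in $g_0,g_1,g_2$. A total derivative raises the degree by at most one. The passage to inertial coordinates is fixed by $g_0,g_1$ and is affine in the higher arrays, so the degree of a tensor may be computed in inertial coordinates.

And what does covariance say? In inertial coordinates the changes $x\to x+v\,(p\cdot x)^4$ and $x\to x+v\,(p\cdot x)^5$ affect, up to fourth order, only $g_3$ and only $g_4$ respectively. They show that $Y(p,z^2)E$ and $X(p,z^2)E$ are \emph{gauge invariant}, that is, unchanged by $z\to z+\lambda p$. The array $g_2=p^2\otimes z^2$ has the curvature
\begin{equation}\label{rho}
\rho=-\tfrac12\,\pi\otimes\pi,\qquad \pi=p\wedge z,
\end{equation}
and these $\rho$ span the space of curvature tensors. I use the same letter $\pi$ for the plane spanned by $p$ and $z$. A square bracket will denote the determinant of $D$ covectors, in which $\pi$ stands for the pair $p,z$. All polynomials in covectors are extended to complex arguments.

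A gauge invariant polynomial of degree $r$ in $p$ and $k$ in $z$ is annihilated by $p\cdot\partial/\partial z$. It is thus a highest weight vector, of weight $r-k$, for the group $SL_2$ acting on the pair $(p,z)$. This gives a standard rule which we shall use repeatedly.

\smallskip\noindent
(A) \emph{Such a polynomial vanishes if $r<k$. If $r=k$, it is $SL_2$ invariant and hence a polynomial in $p\wedge z$.}

\medskip

How do we recognise that an action exists? Let $E'$ be the linearisation of $E$ and $E'^*$ its formal adjoint. By the Helmholtz criterion \cite{olv}, $E$ is variational if and only if the operator $H=E'-E'^*$ vanishes for every metric. Covariance gives $E'(\Lie_\xi g)=\Lie_\xi E$. Conservation gives $\int E\cdot\Lie_\xi g=0$ for compactly supported $\xi$, and varying the metric in this identity gives $E'^*(\Lie_\xi g)=\Lie_\xi E$. We thus have the known relation \cite{ap,dp}
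\begin{equation}\label{HK}
H(\Lie_\xi g)=0,
\end{equation}
which, being local, holds for all $\xi$ and $g$. Vary it once more, about a metric for which $\xi$ is a Killing vector. The result is $H(\Lie_\xi h)=0$ for every $h$. Near a point where $\xi\neq0$ every symmetric tensor has the form $\Lie_\xi h$. Hence \emph{$H$ vanishes wherever the metric has a nonzero Killing vector.}

A general metric has no symmetry, but a polynomial of low degree is determined by its values on symmetric metrics. This idea is used at third order in \cite[Proposition 3.1]{nn3}, and we need a sharper form of it. Suppose that $H$ has order at most $n$, so that its symbol $H_n(p;h_0,h_1)$ of order $n$ is a tensor, and suppose that $H_n$ has finite degree. Fix $g_2$ in inertial coordinates. If $H_n\ne0$ there, take its monomials of highest degree $m$, and among them those with the largest total number of derivatives. Call their sum the \emph{leading part}. Its polarisation is evaluated on $m$ arrays $k_j^{\,r_j}\otimes b_j$, with $k_j$ covectors, $b_j$ symmetric tensors and $r_j\ge3$.

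Let all the $k_j$ annihilate a vector $\xi\ne0$. Every plane of covectors contains a nonzero covector annihilating $\xi$. So by (\ref{rho}) the given curvature is also that of an array $g_2'$ which is a combination of terms $k^2\otimes z^2$ with $k(\xi)=0$. Two arrays with the same curvature are related by a change $x\to x+\text{cubic}$. This adds to each $g_r$ an affine function of $g_2,\dots,g_{r-2}$, and therefore does not alter the leading part. Now take the polynomial metric with the arrays $\eta,0,g_2'$ and with higher arrays $\sum_jt_j\,k_j^{\,r_j}\otimes b_j$. The constant vector $\xi$ is a Killing vector for it, so $H_n=0$ for all $t_j$. The coefficient of $t_1\cdots t_m$ gives the following.

\smallskip\noindent
(B) \emph{The polarised leading part of $H_n$ vanishes whenever its $m$ covectors fail to span the cotangent space. In particular $H_n=0$ if its degree is less than $D$.}
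\smallskip

Suppose now that $\tau$ has degree at most $D-2$. By (\ref{Y}), $p_bYE^{ab}$ has degree at most $D-1$. The tensor $Y_1\cdots Y_{D+1}E$ then annihilates each of $p_1,\dots,p_{D+1}$, and so vanishes. Any $D+1$ derivatives $X_j,Y_j$ which include an $X$ also annihilate $E$. Hence $E$ has degree at most $D$. If $t$ denotes the exchange of $h_0$ and $h_1$, the two highest coefficients of $H$ are
\[
H_4=\tau-\tau^t,\qquad H_3=YE+(YE)^t-d_b\frac{\partial\tau^t}{\partial p_b}.
\]
Both have degree less than $D$, and they vanish in turn by (B). For $n\le2$ the symbol $H_n(p;z_0^2,z_1^2)$ is gauge invariant in $z_1$ by (\ref{HK}), and in $z_0$ because $H^*=-H$. For $n=2$, (A) makes it invariant under the two groups $SL_2$ acting on $(p,z_0)$ and $(p,z_1)$. These generate $SL_3$, so $H_2$ is symmetric in $z_0,z_1$. But $H^*=-H$ makes it antisymmetric, and so it vanishes. Then $H_1$ and $H_0$ vanish directly by (A).

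\smallskip\noindent
(C) \emph{If $\tau$ has degree at most $D-2$, then $E$ is variational.}

\medskip

Let us try this on a quasilinear equation, by which I mean one with $X_1X_2E=0$. Applying $X_1X_2$ to (\ref{div}) gives $p_1\cdot Y_1X_2E+p_2\cdot X_1Y_2E=0$. Take $D$ pairs $(p_j,h_j)$ and put $U_j=X_j\prod_{i\ne j}Y_i\,E$. The last identity and (\ref{X}) show that $U_j(p_i,p_k)$ is antisymmetric in $i,j$. It is also symmetric in $i,k$, and must therefore be zero. Generic $p_i$ form a basis, so $U_j=0$ and $\tau$ has degree at most $D-2$.

\smallskip\noindent
(D) \emph{In every dimension, a conserved tensor of order four which is linear in the fourth derivatives is variational.}

\medskip

Can we do without quasilinearity? From now on the coordinates are inertial. Apply to $\tau(p;z_0^2,z_1^2)$ some derivatives $X_j$ or $Y_j$, labelled $j=2,3,\dots$. The result has degree four in $p$, and degree four or three in $p_j$ respectively. By (\ref{X}) it is a quadratic form in $z_0$ modulo $p$. It thus defines a quadric in a projective space of dimension $D-2$. By (\ref{X}) and (\ref{YY}), \emph{this quadric passes through the point $p_j$ for each $Y_j$, and is singular at $p_j$ for each $X_j$.}

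For $D=2$ a single such condition makes the form vanish, so $\tau$ has degree zero. For $D=3$ a nonzero form has at most two zeros. So $\tau$ has degree at most two, and (B) gives $\tau=\tau^t$. Then $Y_2\tau$ is divisible by $[p\,p_2z_0][p\,p_2z_1]$, and $X_2\tau$ by the square of this product. The quotients are gauge invariant in $z_2$ and have degree at most one in $p_2$, so they vanish by (A). Again $\tau$ has degree zero. In both dimensions (C) applies.

For $D=4$ the quadric is a plane conic. No conic passes through six general points, and none is singular at one general point while passing through three others. Hence $\tau$ has degree at most five, and its terms of degree four and five do not contain $g_4$. The map $x\to-x$ preserves the orientation and shows that $E$ is even in $g_3$. This removes the terms of degree five. Those of degree four are described by $Q=Y_2Y_3Y_4Y_5\,\tau(p;z_0^2,z_1^2)$. The conics through four points form a pencil, so
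\begin{equation}\label{pencil}
Q=[p\,z_0p_2p_3][p\,z_0p_4p_5]\,A+[p\,z_0p_2p_4][p\,z_0p_3p_5]\,B
\end{equation}
with unique rational functions $A,B$ independent of $z_0$. The two conics displayed are linearly independent unless some $p\wedge p_i\wedge p_j$ with $i\ne j$ vanishes or all four points are collinear. These conditions have codimension two, so $A$ and $B$ are polynomials. They have degree two in each of $p,p_2,\dots,p_5$, and by uniqueness they inherit the gauge invariance of $Q$. By (A) they depend only on $\pi_1=p\wedge z_1$ and $\pi_2,\dots,\pi_5$, and are quadratic in each.

Now take generic planes subject to $[\pi_1\pi_2]=0$. Since $A$ and $B$ see only the planes, we are free to choose the covectors in them. Let $z_1=p_2$ lie in $\pi_1\cap\pi_2$. Choose a generic hyperplane of covectors through $p_2$, and take $p_3,p_4,p_5$ in its intersections with $\pi_3,\pi_4,\pi_5$. The covector $p$ lies outside this hyperplane, and the two conics in (\ref{pencil}) are independent. As $p_2,\dots,p_5$ do not span, (B) applied to $H_4$ says that $Q$ is symmetric in $z_0,z_1$. But $Q=0$ for $z_0=p_2$. Hence $Q=0$ for $z_1=p_2$ and all $z_0$, which means $A=B=0$. The same argument works with any $\pi_j$, $j\ge2$, in place of $\pi_2$. Along a generic family $\pi_1=p\wedge(z+tz')$, the functions $A$ and $B$ are therefore quadratics in $t$ with four distinct roots. So $Q=0$.

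Thus $\tau$ has degree at most three, and (B) gives $\tau=\tau^t$. A conic which is singular at $p_2$ and passes through $p_3$ contains the line joining them, and contains it twice if it is singular at both. So $X_2Y_3\tau$ is divisible by $[p\,p_2p_3z_0][p\,p_2p_3z_1]$, and $X_2X_3\tau$ by its square. The quotients have degree at most one in $p_3$ and vanish by (A). Since $\tau$ is even in $g_3$, what remains is
\begin{equation}\label{tau}
\tau=\tau_0(g_2)+\tau_1(g_2)[g_4]+\tau_2(g_2)[g_3,g_3],
\end{equation}
where the second term is linear in $g_4$ and the third is quadratic in $g_3$. This has degree at most $2=D-2$, and (C) applies once more.

\smallskip\noindent
(E) \emph{For $D=2,3,4$, every conserved tensor of order four is variational.}

\medskip

Which action is it? We stay in four dimensions and begin with the failure of quasilinearity, $F(h_0,h_1,h_2)=h_0\cdot X_1X_2E$. This is a tensor, and by (\ref{tau}) it depends only on the metric and its curvature. It is totally symmetric in $h_0,h_1,h_2$ because $\tau=\tau^t$. By (\ref{X}) it depends on each $h_i$ only through its image in the symmetric square of the two dimensional space of covectors modulo $p_1,p_2$. The polynomial $F(z^2,z^2,z^2)$ has degree six in $z$ and four in $p_1$, so it vanishes by (A). The cubic $F(h,h,h)$ is therefore divisible by the discriminant of that image, whose polarisation on $z^2,z'^2$ is $[p_1p_2zz']^2$. The quotient is polynomial in $p_1,p_2$, because the set $p_1\wedge p_2=0$ has codimension three. Evaluated on $h=z^2$, it is quadratic in each of $p_1,p_2,z$, and is unchanged when multiples of $p_1,p_2$ are added to $z$. By (A) it is $SL_3$ invariant, and hence a quadratic form in $p_1\wedge p_2\wedge z$. We regard this three form as a vector. Polarising, we find
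\begin{equation}\label{F}
\begin{split}
F={}&[p_1p_2z_1z_2]^2\,s(p_1\wedge p_2\wedge z_0)+[p_1p_2z_0z_2]^2\,s(p_1\wedge p_2\wedge z_1)\\
&+[p_1p_2z_0z_1]^2\,s(p_1\wedge p_2\wedge z_2),
\end{split}
\end{equation}
where $s(u)=s_{ab}u^au^b$. The whole nonlinearity in the fourth derivatives thus resides in one symmetric tensor $s_{ab}$, a smooth function of the curvature.

Can this function be arbitrary? Put
\[
U_1=X_1Y_2Y_3E,\qquad F_1=W_1X_2X_3E,
\]
and define $U_2,U_3,F_2,F_3$ by permuting the labels. Since $X_1X_2Y_3E$ vanishes in all coordinates, applying $X_1X_2Y_3$ to (\ref{div}) gives $p_1\cdot U_2+p_2\cdot U_1+p_3\cdot F_3=0$. Contract this with $p_3$, and combine the three relations obtained by permuting the labels:
\begin{equation}\label{UF}
2\,U_1(p_2,p_3)=F_1(p_1,p_1)-F_2(p_2,p_2)-F_3(p_3,p_3).
\end{equation}
Take a basis of covectors with $[p_1p_2p_3\nu]=1$, and set
\[
z_1=p_2,\qquad z_2=\nu,\qquad z_3=\nu+\lambda p_1,\qquad
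u=p_1\wedge p_2\wedge p_3,\qquad v=p_2\wedge p_3\wedge\nu .
\]
The left side of (\ref{UF}) vanishes, since $\tau=\tau^t$ lets us move $h_1=p_2^2$ onto the free indices of $E$, where (\ref{YY}) applies. The last term on the right vanishes by (\ref{F}). With $s_j=W_js$, the other two terms give
\[
\lambda^2s_1(u)+s_1(v)+s_1(v+\lambda u)=2\,s_2(u).
\]
Neither $s_1$ nor $s_2$ depends on $\lambda$. Hence $s_1(u,u)=s_1(u,v)=0$. Here $s_1$ depends on the basis only through $\pi_1=p_1\wedge p_2$. As the basis varies, $u$ is any vector annihilated by $\pi_1$, and for fixed $\pi_1$ and $u$ the direction of $v$ is generic. We conclude that
\begin{equation}\label{kill}
(W_1s)_{ab}\,u^b=0\qquad\text{whenever}\qquad \pi_{1\,ab}\,u^b=0 .
\end{equation}
The second derivative $W_1W_2s$ then annihilates the kernels of both $\pi_1$ and $\pi_2$. Generically these span all vectors, so $s$ is an affine function of the curvature. By covariance it is a constant combination of $g_{ab}$, $R_{ab}$ and $Rg_{ab}$. By (\ref{rho}) the first two satisfy (\ref{kill}) and the third does not. Therefore
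\begin{equation}\label{s}
s_{ab}=\alpha\,g_{ab}+\beta\,R_{ab},\qquad\alpha,\beta\ \text{constant}.
\end{equation}

What if $s=0$? Then (\ref{UF}) gives $U_1(p_2,p_3)=0$ for all $z_j$. Together with (\ref{X}) and (\ref{YY}), this makes the quadratic form $U_1(z_0,z_0)$ vanish on the span of $p_1,p_2,p_3$. So it is divisible by $[p_1p_2p_3z_0]$, and by symmetry also by $[p_1p_2p_3z_1]$. The quotient is linear in $p_2$ and vanishes by (A). Thus $\tau=\tau_0$. By (\ref{Y}), $Y_1Y_2Y_3Y_4E$ now annihilates $p_1,\dots,p_4$ and vanishes. Since $E$ is even in $g_3$, we arrive at the following.

\smallskip\noindent
(F) \emph{The tensor $s$ has the form (\ref{s}). If it vanishes, then in inertial coordinates}
\begin{equation}\label{ql}
E=\tau_0(g_2)[g_4]+q(g_2)[g_3,g_3]+E_0(g_2).
\end{equation}

\medskip

Do the constants $\alpha$ and $\beta$ really occur? No $\EL(f)$ can produce them, since it is quasilinear. Let us examine $\EL(L_m)$ for $m=3,4$. It is conserved by Noether's theorem, but one would expect it to be of sixth order. In inertial coordinates it is a polynomial in $g_2,g_3,\dots$. Each term has $2m+2$ derivatives and at least $m-1$ factors. In a term with $m$ or more factors, no factor can carry more than four derivatives. So only the terms with $m-1$ factors matter, and these come from $L_m$ with its curvatures linearised about flat space. Their polarisation, contracted with $z_0^2$, is found as follows. Replace the curvature factors of $L_m$ by $\rho_0,\dots,\rho_{m-1}$ from (\ref{rho}), replace each derivative acting on $\rho_j$ by $p_j$, and sum over permutations of the labels. Integration by parts sets $p_0=-(p_1+\dots+p_{m-1})$. Call the resulting polynomial $S$. We need $S$ to have degree at most four in each of $p_1,\dots,p_{m-1}$. It is enough that it have degree at most four in $t$ under every shift
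\begin{equation}\label{shift}
p_i\to p_i+tk,\qquad p_j\to p_j-tk .
\end{equation}

For $L_3$ we find, up to a nonzero constant,
\[
S=\sum_{\rm perm}[\pi_0\pi_1]^2\,|p_1\wedge\pi_2|^2 ,
\]
where $|\cdot|^2$ is the square formed with $\eta$. Under (\ref{shift}) an exterior product of $p$'s and $z$'s is at most linear in $t$, because $k\wedge k=0$. So $S$ has degree at most four in $t$.

For $L_4$, write $\iota_w\pi=p(w)z-z(w)p$ for a vector $w$, and define a covector $N$ by
\begin{equation}\label{N}
N(w)=[\pi_2\pi_3]\,[\pi_0\,p_2\,\iota_w\pi_1]+[\pi_0\pi_1]\,[\pi_3\,p_1\,\iota_w\pi_2].
\end{equation}
With ${*\pi}^{cd}=\frac12\epsilon^{abcd}\pi_{ab}$, its components are
\[
2N_m=({*\pi_3}^{ab}\pi_{2\,ab})\,{*\pi_0}^{cd}\,p_{2\,c}\,\pi_{1\,md}
+({*\pi_0}^{kl}\pi_{1\,kl})\,{*\pi_3}^{ij}\,p_{1\,i}\,\pi_{2\,mj}.
\]
The square of the first summand reproduces the first term of (\ref{L4}), and the product of the two summands reproduces the second. The permutation $(03)(12)$ exchanges the summands. Hence, up to a nonzero constant, $S=\sum_{\rm perm}|N|^2$. Under (\ref{shift}) the bracket $[\pi_0\,p_2\,\iota_w\pi_1]$ is at most linear in $t$, unless $\{i,j\}$ is $\{0,1\}$ or $\{1,2\}$, when it is at most quadratic. For $\{0,1\}$ its companion $[\pi_2\pi_3]$ is constant. The same holds for the second term of (\ref{N}) after the permutation $(03)(12)$. So a cubic term in $N$ can arise only from $p_1\to p_1+tk$, $p_2\to p_2-tk$, and its coefficient is
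\[
k(w)\,[k\,z_2\pi_3]\,[\pi_0k\,z_1]-k(w)\,[\pi_0k\,z_1]\,[\pi_3k\,z_2]=0 .
\]
Thus $N$ is at most quadratic in $t$, and $S$ is at most quartic.

Neither $S$ is zero. For positive definite $\eta$ each is a sum of squares of real polynomials which do not all vanish; to see that $N\ne0$, put $z_0=p_1$, which removes only the second term of (\ref{N}). The other signatures follow by a complex change of basis. So $\EL(L_m)$ has terms with $m-1$ factors and $2m+2$ derivatives, whereas (\ref{ql}) allows at most $2m$ derivatives on $m-1$ factors. By (F) its tensor $s$ is not zero, and counting derivatives identifies it in (\ref{s}).

\smallskip\noindent
(G) \emph{$\EL(L_3)$ and $\EL(L_4)$ are conserved tensors of order four. Their tensors $s_{ab}$ are nonzero constant multiples of $g_{ab}$ and of $R_{ab}$ respectively.}

\medskip

There are therefore unique constants $c_3,c_4$ for which $E-\EL(c_3L_3+c_4L_4)$ has $s=0$. Is every conserved tensor of the form (\ref{ql}) equal to some $\EL(f)$? The coefficients $\tau_0$ and $q$ depend on $g_2$ only through the curvature $\Rm$, since a cubic change of coordinates leaves $g_3$ alone and shifts $g_4$ by a function of $g_2$. Evaluate $\varepsilon^2E$ on the metric $\eta+\varepsilon^2h(x/\varepsilon)$ at fixed $x/\varepsilon$. As a function of $h$ and its derivatives, this extends smoothly to $\varepsilon=0$, where it becomes the flat space operator
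\[
\hat E=\tau_0(\partial^2h)[\partial^4h]+q(\partial^2h)[\partial^3h,\partial^3h].
\]
In the limit, conservation gives $\partial_b\hat E^{ab}=0$, and (E) shows that the linearisation of $\hat E$ is self adjoint.

Expand $\hat E$ about a quadratic $h$ with curvature $\Rm$. For $m=3,4$ define
\[
S_m(\Rm)=h_0\cdot\prod_{j=1}^{m-1}(W_j+Y_j+X_j)\,\hat E\,\Big|_{g_3=g_4=0},\qquad p_0=-(p_1+\dots+p_{m-1}).
\]
This is the symbol of the $(m-1)$th variation of $\hat E$, a multilinear operator with constant coefficients. It is homogeneous of degree $2m$ in the $p_j$. Self adjointness, differentiated $m-2$ times, makes it symmetric in the pairs $(p_0,h_0)$ and $(p_1,h_1)$, and hence in all $m$ pairs. Conservation makes it gauge invariant in $z_0$, and hence in every $z_j$.

I claim that $S_m$ depends only on the two forms $\pi_j=p_j\wedge z_j$. Fix generic complex $\pi_0,\dots,\pi_{m-1}$. The solutions of $p_j\in\pi_j$, $\sum p_j=0$ form a vector space $\mathcal N$ of dimension $2m-4$. Each condition $p_j=0$ has codimension two in $\mathcal N$, because the other planes span all covectors. Where no $p_j$ vanishes, choose $z_j$ with $p_j\wedge z_j=\pi_j$. By gauge invariance $S_m$ is then a well defined holomorphic function on this part of $\mathcal N$. It is homogeneous of degree zero, since $p_j\to\lambda p_j$ requires $z_j\to z_j/\lambda$. By Hartogs' theorem it extends to all of $\mathcal N$, and so it is a constant $K(\pi_0,\dots,\pi_{m-1})$.

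Next let the planes be distinct, with at most one pair of them meeting. The space $\mathcal N$ still has dimension $2m-4$. No $p_j$ vanishes identically on it, because the other planes span at least a hyperplane, which meets $\pi_j$. A solution with all $p_j\neq0$ can then be continued holomorphically to nearby planes, so $K$ is holomorphic at these configurations too. The remaining configurations have codimension at least two in the product of the quadric cones $\pi_j\wedge\pi_j=0$. That product is a normal variety, so $K$ extends to all of it. Being homogeneous of degree two in each $\pi_j$, it is a polynomial. In other words
\begin{equation}\label{K}
S_m(\Rm)=K_m(\Rm)(\rho_0,\dots,\rho_{m-1})
\end{equation}
for a unique multilinear form $K_m(\Rm)$ on curvature tensors. As it is determined linearly and uniquely by $S_m$, this form is real, symmetric, covariant and smooth in $\Rm$.

With $p_0$ eliminated, the terms of $S_4$ of degree two in $p_3$ are $W_3S_3$ by definition. By (\ref{K}) they are also $K_4(\rho_0,\dots,\rho_3)$ with $p_3$ put equal to zero in $\rho_0$. So the derivative of $K_3$ with respect to $\Rm$ is $K_4$, which is totally symmetric. By the Poincar\'e lemma $K_3$ is then the third derivative of the scalar
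\[
f_1(\Rm)=\frac12\int_0^1(1-t)^2\,K_3(t\Rm)(\Rm,\Rm,\Rm)\,dt .
\]
The tensor $\EL(f_1)$ has the form (\ref{ql}). Its flat space operator is the Euler--Lagrange expression of $f_1$ evaluated on the linearised curvature, so its $S_3$ is $f_1'''(\rho_0,\rho_1,\rho_2)$. After subtracting $\EL(f_1)$ we may therefore assume $S_3=0$ for all $\Rm$. The parts of $S_3$ of degrees $(3,3)$ and $(4,2)$ in $(p_1,p_2)$ then say that $q=0$ and that $\tau_0$ is constant.

For non-null $p$, the constant symbol $\tau_0$ is a bilinear form in the parts $h_0^\perp,h_1^\perp$ transverse to $p$, and it is invariant under the rotations which fix $p$. Hence
\[
\tau_0=|p|^4\big(\kappa_1\tr(h_0^\perp h_1^\perp)+\kappa_2\tr h_0^\perp\,\tr h_1^\perp\big)
\]
with constant $\kappa_1,\kappa_2$. The linearised Ricci tensor is $-\frac12(|p|^2h^\perp+p\otimes p\,\tr h^\perp)$. So $\EL(R_{ab}R^{ab})$ has $\kappa_1=\kappa_2\ne0$, while $\EL(R^2)$ has $\kappa_1=0$, $\kappa_2\neq0$, and both have $q=0$. Subtracting a combination of the two leaves a conserved tensor of order two.

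We are now back at Lovelock's theorem, which takes only a few lines in this notation. Applying $Y$ to (\ref{div}) shows that $W(p,z^2)E$ annihilates $p$. By (\ref{rho}) it equals $W(z,p^2)E$, so it annihilates the whole plane $\pi$. Then $W_1W_2E$ annihilates two generic planes and vanishes. Thus $E$ is affine in the curvature, and the Bianchi identity selects a combination of $\EL(1)$ and $\EL(R)$. Collecting all that we have subtracted gives (\ref{main}). Conversely, each tensor (\ref{main}) is conserved and of order four, by (G) and because $f$ contains only second derivatives of the metric. This completes the classification. In particular, \emph{in four dimensions the quasilinear conserved tensors of order four are exactly those of $f(\mathrm{Riemann})$ gravity.}

\medskip

Could geometry force an action at still higher order? It cannot, and the example is due to Navarro and Navarro. The construction is Proposition 2.1 of \cite{nn}, and the choice of scalars is announced in their Section 4. Since they defer its proof, I include a short verification. For $D\ge4$ let $\phi_0$ be the square of the Weyl tensor, and let $\phi_i=\tr(\mathrm{Ric}^i)$ for $i=1,\dots,D$. Let $J_i\sqrt{|g|}$ be the Jacobian of the $D$ scalars which remain when $\phi_i$ is omitted. Define $E$ by
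\[
\int E^{ab}\delta g_{ab}=\int J_0\sum_{i=0}^D(-1)^iJ_i\,\delta\phi_i\,\sqrt{|g|}.
\]
The sum is proportional to the determinant with columns $\delta\phi,\partial_1\phi,\dots,\partial_D\phi$. It vanishes for $\delta g=\Lie_\xi g$, so $E$ is conserved. It has order five and is linear in $g_5$. Since $Y\partial_a\phi_i=p_aW\phi_i$, we have $\sum_i(-1)^i\,W\phi_i\,YJ_i=0$, and hence in inertial coordinates
\[
h\cdot\partial_5(p,h)E=(YJ_0)\sum_{i=0}^D(-1)^iJ_i\,W\phi_i .
\]
A self adjoint operator of order five would give zero here. Suppose that $J_0$ and the Weyl tensor are both nonzero. The first factor is then a nonzero polynomial in $p,h$, because $J_0$ is homogeneous of degree $D$ in $g_3$. So is the second, because a variation of the Weyl tensor alone changes only $\phi_0$. To arrange $J_0\ne0$, take a diagonal Ricci tensor with distinct eigenvalues and $g_3=\sum_a(dx^a)^3\otimes(dx^{b(a)})^2$, where $b(1)=2$, $b(2)=3$ and $b(a)=1$ for $a\ge3$. The derivative of the list of eigenvalues along $x^a$ is then a nonzero multiple of $e_a+e_{b(a)}$, where $e_a$ is the standard basis. These $D$ vectors are independent, so $J_0\neq0$ and $E$ is not variational. With (D) and (E) this gives the exact threshold. \emph{In four dimensions the lowest order of a conserved tensor without an action is five. The same is true in every $D\ge4$ for tensors linear in their highest derivatives.}

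\medskip

Let me sum up. The argument of \cite{dad}, that covariance and conservation fix the form of the field equation without any appeal to an action, extends in four dimensions to fourth order. There it yields one free function of the curvature and just two further constants, and the action comes out as a consequence. The Lagrangians $L_3$ and $L_4$ which go with these constants are, to my knowledge, new. Their field equations begin at second and third order about flat space, so they leave the linearised theory there untouched. I make no claim about their stability or their initial value problem.

One case of the fourth order question of \cite{nn} remains open, that of $D\ge5$ with equations nonlinear in the fourth derivatives. Statements (B) and (C) still hold there, but the conics become quadrics, which can pass through many more points. Does an action still have to exist?

\section*{Acknowledgement}

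The use of the Helmholtz operator in this problem comes from \cite{tak,ap}. Evaluating derivatives on powers of covectors, and combining a degree bound with a direction of symmetry, appear at third order in \cite{nn3}. The corresponding threshold for gauge fields, between orders two and three, is due to \cite{mpv}. Determinants keep the order low in $L_3$ and $L_4$ as they do for Lovelock terms and Galileons \cite{gal}, and writing a gravitational vertex as the square of a gauge vertex is the idea of the double copy \cite{bcj}.

\end{document}
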